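\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\title{Random Order Contention Resolution up to the Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamczyk and W\l odarczyk gave a random-order contention resolution scheme for the intersection of $k$ matroids with selectability $1/(k+1)$. MacRury, Nuti and Vondr\'ak recently raised this to $(1-e^{-k})/k$ and asked whether their bound is tight.

We show that it is not tight for any sufficiently large $k$. We give a polynomial-time scheme with selectability $1/(k-1+o(1))$, which also works for $k$-matchoids. When $k-1$ is a prime power, no scheme can exceed $1/(k-1)$, even offline, so the additive constant is optimal. As an application, the approximation ratio for Bayesian multi-parameter unit-demand mechanism design under $k$ matroid constraints drops from $k+4+\varepsilon$ to $k+o(1)$.
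\end{abstract}

\tableofcontents

\section{Introduction}

In many stochastic selection problems, a linear program tells us how often each element should be used, but chance decides which elements can be used in a given run. Contention resolution schemes (CR schemes), due to Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, turn such a fractional plan into a feasible set. Their online and random-order versions~\cite{FSZ,AW,LS} lead to prophet inequalities and posted-price mechanisms.

A CR scheme is in particular a rounding algorithm, so it cannot overcome the integrality gap. This paper studies the following question.
\begin{quote}
\emph{How much more do we lose because the elements appear at random and must be judged on arrival?}
\end{quote}
For $k$ matroids we show that the additional loss in the worst-case approximation ratio tends to zero, as $k$ grows through the values for which $k-1$ is a prime power.

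\subsection{Problems, earlier bounds, and our contributions}

\paragraph{Contention resolution schemes}
A \emph{$k$-matchoid} on $E$ consists of matroids $M_i$ on sets $E_i\subseteq E$, where each element lies in at most $k$ of these sets. A set $S$ is \emph{feasible} if $S\cap E_i$ is independent in $M_i$ for every $i$. Intersections of $k$ matroids and matchings in hypergraphs of rank $k$ are special cases. Let $\cP$ be the set of $x\in[0,1]^E$ whose restriction to each $E_i$ lies in the matroid polytope of $M_i$.

Given $x\in\cP$, each element $e$ is independently \emph{active} with probability $x_e$. The elements reveal their status in uniformly random order. A random-order CR scheme irrevocably accepts or rejects each active element on arrival, and keeps the accepted set feasible. It has \emph{selectability} $c$ if every $e$ is accepted with probability at least $cx_e$.

Adamczyk and W\l odarczyk~\cite{AW} obtained $c=1/(k+1)$ for $k$ matroids. For one matroid, Lee and Singla~\cite{LS} obtained the optimal value $1-1/e$. The best general bound is $(1-e^{-k})/k$, proved for all $k$-matchoids by MacRury, Nuti and Vondr\'ak~\cite{MNV}. Ma, MacRury and Zhang~\cite{MMZ} had exceeded this value for hypergraph matchings. Whether it can be exceeded for matroid intersections or matchoids is left open in~\cite{MNV}.

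\emph{\underline{Our contribution:}} We exceed it for all large $k$.

\begin{thm}\label{thm:main}
There is a constant $k_0$ such that, for $k\ge k_0$, every $k$-matchoid and every $x\in\cP$ admit a polynomial-time random-order CR scheme with
\[
c=\frac{1}{k-1+O(k^{-1/14}\log k)}.
\]
In particular, this holds for the intersection of $k$ matroids.
\end{thm}

A classical example (see~\cite{FKS,CL}) shows that the term $k-1$ cannot be lowered. Let $n=k-1$ be a prime power and let $E$ be the set of $n^2$ points of an affine plane of order $n$. Each of the $k$ directions defines a partition matroid that allows one point per line. The vector $x\equiv1/n$ lies in $\cP$, and no two points are feasible together. Hence $c\le1/(k-1)$ for every scheme.

For general matroids and $k\ge4$, even the weighted integrality gap was only recently shown to be below $k$: Cong and Zhao~\cite{CZ} bounded it by $k-1+1/k$. Their rounding may use any element, and we do not rely on it. The constant $k_0$ given by our proof is very large, and we claim no improvement over~\cite{MNV} for small $k$.

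\paragraph{Mechanism design}
In Bayesian multi-parameter unit-demand mechanism design (BMUMD), items are partitioned among clients. Each client wants at most one of their own items. Values are independent and have known finite distributions, and the set of sold items must be independent in $k$ matroids. Chawla et al.~\cite{CHMS} introduced the problem. Kleinberg and Weinberg~\cite{KW} obtained the ratio $4k-2$, and Feldman et al.~\cite{FSZ} obtained $ek+o(k)$. For large $k$, the best published ratio that we know of is $k+4+\varepsilon$, from~\cite{AW}.

\emph{\underline{Our contribution:}} We remove the additive constant, against the same linear programming benchmark as in~\cite{AW}.

\begin{thm}\label{thm:bmumd}
For $k\ge k_0$, BMUMD under $k$ matroid constraints has a truthful sequential posted-price mechanism with approximation ratio $k+O(k^{-1/14}\log k)$.
\end{thm}

\subsection{Our techniques}

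By duality, as in~\cite{CVZ,LS}, it suffices to collect a $c$ fraction of $w\cdot x$ for any given weights $w$. We assign masses to the elements, with total $A\approx w\cdot x/k$, and derive prices from the principal partitions of these masses. The price of the accepted elements pays for all the mass that they block, so a random greedy process collects about $A$. This use of coordinated principal partitions, found by a convex program, is due to MacRury, Nuti and Vondr\'ak~\cite{MNV} in the adversarial-order setting. They build on work of Kalantarzadeh and Pashkovich, and the prices are also closely related to the water levels of Hathcock et al.~\cite{HJPSZ}.

Our task is to find a further gain of $A/k$. We stop the greedy process at a chosen time, recompute the prices, and finish at the new prices. Suppose that this gains little. Then almost all blocking happens through parallel classes. Moreover, a parallel class rarely loses only a part of its mass, since that would make its price fall. We deduce that the conflict relation is almost transitive. A trace inequality then shows that many conflicts occur in several matroids at once. In such a conflict the blocked mass is paid for several times but lost only once, and this saves $(1-o(1))A/k$.

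Gains from multiple counting also underlie~\cite{MMZ,CZ}, and the distinction between sparse and nearly complete neighborhoods is familiar from graph coloring~\cite{MR}. Two devices let us use these ideas in general matroids. First, we set aside a small share of each matroid when computing prices, which controls the acceptance rate inside a parallel class. Second, we put sets that become too dense into a reserve for the finishing phase. The latter step resembles the chain decomposition of~\cite{FSZ}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the weighted form of our result. Section~\ref{sec:prices} constructs the prices, and Section~\ref{sec:procedure} gives the selection procedure. Section~\ref{sec:conflict} analyzes its conflicts and proves Theorem~\ref{thm:main}. Section~\ref{sec:bmumd} proves Theorem~\ref{thm:bmumd}.

\section{Preliminaries}\label{sec:prelim}

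Inputs are rational and matroids are given by rank oracles. Running times are polynomial in the input size and $k$. For arrival times we allow unit-cost sampling, arithmetic and exponentials of real numbers. Constants in $O(\cdot)$ are absolute. We set
\[
\eta=1/\lfloor k^{1/14}\rfloor,\qquad T=\lceil2\ln k\rceil,\qquad
\theta=1+\eta^3,\qquad \gamma=\eta k .
\]
Thus $1/k\le\eta^{14}$ and $e^{-T}\le k^{-2}$. We assume that $k$ is large. In particular, $T\eta\le1/4$ and $\gamma\ge8(2T+1)$.

\subsection{Matroids and ports}

Delete the elements with $x_e=0$. Add free matroids on single elements until every element lies in exactly $k$ sets $E_i$. As in the reduction of matchoids to matroid parity~\cite{LSV}, we work with the pairs $(e,i)$ such that $e\in E_i$, which we call the \emph{ports} of $e$. We write $\hat e$ and $\hat S$ for the ports of an element and of a set. Let $M$ be the direct sum of the $M_i$, on the set $U$ of all ports. It has no loops, and $S$ is feasible exactly when $\hat S$ is independent in $M$.

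A vector on $E$ extends to $U$ by copying each coordinate to the corresponding ports. Juxtaposed vectors are multiplied coordinatewise, and $b(F)=\sum_{u\in F}b_u$. For example, $b(U)=k\,b(E)$ if $b$ is a vector on $E$. The extension of $x$ lies in the matroid polytope of $M$. For a set function $R$ we write $R(F\mid H)=R(F\cup H)-R(H)$.

Every matroid below is obtained from $M$ by taking minors and direct sums of minors. It therefore splits as a direct sum over $i$, and \emph{the ports of one element lie in distinct summands}. We use this repeatedly. We also need Edmonds' formula for polymatroids (see~\cite[Chapter 44]{Sch}).

\begin{fact}\label{fact:poly}
Let $R$ be monotone and submodular on a set $W$, with $R(\emptyset)=0$, and let $\mu\ge0$. Then
\[
\max\{s(W):0\le s\le\mu,\ s(F)\le R(F)\ \forall F\subseteq W\}
=\min_{F\subseteq W}\big(R(F)+\mu(W\setminus F)\big),
\]
and a maximizer can be found in polynomial time.
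\end{fact}

\subsection{Principal partitions}

Let $K$ be a loopless matroid on a set $W$, with rank function $r$. Let $b>0$ and $z\ge0$ be vectors on $W$ such that $z(F)<r(F)$ for all nonempty $F$. We recall the principal partition of the submodular function $r-z$ (see~\cite{Fuj}). There are \emph{levels} $p_u>0$, $u\in W$, such that for every $\tau>0$ the largest and the smallest maximizers of
\begin{equation}\label{eq:level}
F\mapsto b(F)-\tau\big(r(F)-z(F)\big)
\end{equation}
are $\{p\ge\tau\}$ and $\{p>\tau\}$, respectively. The levels can be computed in polynomial time by submodular minimization. As functions of $b$, they are nondecreasing and homogeneous of degree one.

A nonempty set $B=\{p=\tau\}$ is a \emph{block}, and we put $p_B=\tau$. Let $K_B$ be the minor obtained by restricting $K$ to $\{p\ge\tau\}$ and contracting $\{p>\tau\}$, and let $r_B$ be its rank function. Define
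\[
K^*=\bigoplus_BK_B,\qquad R(F)=\sum_Bp_B\,r_B(F\cap B).
\]
Independent sets of $K^*$ are independent in $K$. The \emph{priced rank} $R$ is monotone and submodular. It is unchanged by taking closures in $K^*$, and it equals $p(F)$ when $F$ is independent in $K^*$.

\begin{lem}\label{lem:levels}
We have $(b+zp)(F)\le R(F)$ for all $F\subseteq W$, with equality for $F=W$. Moreover, $(xp)(W)\le R(W)$ for every $x$ in the matroid polytope of $K$.
\end{lem}
\begin{proof}
Let $F\subseteq B$ and $\tau=p_B$. Comparing $\{p>\tau\}\cup F$ with the maximizer $\{p>\tau\}$ of~\eqref{eq:level} gives $b(F)+\tau z(F)\le\tau r_B(F)$. Equality holds for $F=B$, because $\{p\ge\tau\}$ is also a maximizer. Summing over blocks proves the first claim. For the second,
$(xp)(W)=\int_0^\infty x(\{p\ge\tau\})\,d\tau\le\int_0^\infty r(\{p\ge\tau\})\,d\tau=R(W)$.
\end{proof}

\subsection{Rate policies}

A \emph{rate policy} builds a feasible set $S$ in continuous time. At time $t$ it accepts each element $e$ at a rate $\rho_e(t)$, which may depend on an initial random seed and on the earlier acceptances. The rate is zero if $e\in S$ or $S+e$ is infeasible. If a quantity changes by $h_e(t)$ when $e$ is accepted at time $t$, and is otherwise constant, then its expected total change is $\int\E\sum_e\rho_e(t)h_e(t)\,dt$. Both main theorems follow from the next one.

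\begin{thm}\label{thm:weighted}
For $k\ge k_0$, $x\in\cP$ and $w>0$, there is a polynomial-time rate policy on $[0,1]$ with $\rho_e\le x_e/8$ and
$\E\,w(S)\ge w\cdot x/(k-1+O(T\eta))$.
\end{thm}

We simulate rates by a history-dependent form of exponential attenuation (cf.~\cite{LS}).

\begin{lem}\label{lem:simulate}
Partition $E$ into groups, and consider a rate policy on $[0,1]$ that accepts at most one element of each group. Let the groups arrive at independent uniform times in $[0,1]$. Suppose that a group $I$ arriving at time $t$ uses its own independent randomness to select at most one element, selecting $e\in I$ with probability
\[
\rho_e(t)\exp\Big(-\int_0^t\rho_I\Big),\qquad\text{where }\rho_I=\sum_{f\in I}\rho_f .
\]
Then the selected set has the same distribution as the output of the policy.
\end{lem}
\begin{proof}
Fix the seed and a history $(e_1,t_1),\dots,(e_n,t_n)$. These determine all the rates. The history occurs exactly when every group, given these rates, acts as the history prescribes. These events are independent. Group $I$ selects $e$ at time $t$ with the displayed density, and it selects nothing with probability $\exp(-\int_0^1\rho_I)$. Since $\rho_I$ vanishes after a selection in $I$, the product is $\prod_j\rho_{e_j}(t_j)\exp(-\int_0^1\sum_e\rho_e)$. This is the density of the same history under the policy.
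\end{proof}

\section{Prices for a matchoid}\label{sec:prices}

\subsection{The initial prices}

\begin{lem}\label{lem:prices}
In polynomial time we can find a principal partition of $M$, with levels $p$ and priced rank $R$, and a vector $0\le y\le x/\gamma$ with the following properties. Write $P_e=p(\hat e)$, $a=wy$, $A=a(E)$ and $\mu=a+\eta^2yp$. Then
\begin{enumerate}
\item[(P1)] $P_e\le w_e$ whenever $y_e>0$;
\item[(P2)] $\mu(F)\le R(F)$ for every $F\subseteq U$;
\item[(P3)] $(1-2\eta/k)\,w\cdot x\le kA+2\gamma\sum_ey_e(w_e-P_e)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r$ be the rank function of $M$. Put $z=\eta x/k$, $\delta=k^{-3}$ and $\bar b=wx/\gamma$. On the box $\delta\bar b\le b\le\bar b$ in $\mathbb R^E$, consider the concave function
\[
\Phi(b)=(1-\delta)\sum_{e\in E}w_eb_e-\int_0^\infty\max_{F\subseteq U}\big[b(F)-\tau(r(F)-z(F))\big]\,d\tau .
\]
Let $p$ be the levels of $b$. For all but finitely many $\tau$ the unique maximizer is $\{p\ge\tau\}$. Hence $\partial\Phi/\partial b_e=(1-\delta)w_e-P_e$. Both $\Phi$ and its gradient can be computed from the levels. The ellipsoid method~\cite{GLS} therefore finds, in polynomial time, a point $b$ whose value is within $\min_e\delta^3w_e\bar b_e/5$ of the maximum. This point satisfies
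\begin{equation}\label{eq:kkt}
P_e>w_e\ \Rightarrow\ b_e\le2\delta\bar b_e,\qquad\qquad
P_e<(1-2\delta)w_e\ \Rightarrow\ b_e\ge\bar b_e/2 .
\end{equation}
Indeed, if the first implication fails, multiply $b_e$ by $1-\delta/2$. If the second fails, multiply it by $1+\delta/2$. By monotonicity and homogeneity, the levels change by at most the same factor. So the derivative in the direction of the move stays at least $\delta w_e/2$, and $\Phi$ increases by at least $\delta^3w_e\bar b_e/4$. This is a contradiction.

Set $y_e=b_e/w_e$ if $P_e\le w_e$, and $y_e=0$ otherwise. Then (P1) holds. Property (P2) follows from Lemma~\ref{lem:levels}, since $a\le b$ and $\eta^2y\le z$. The same lemma gives $(xp)(U)\le R(U)=k\,b(E)+(\eta/k)(xp)(U)$. With the first part of~\eqref{eq:kkt}, this yields
\[
(1-\eta/k)(xp)(U)\le kA+2k\delta\,w\cdot x .
\]
The second part gives $x_e(w_e-P_e)\le2\delta w_ex_e+2\gamma y_e(w_e-P_e)$ for every $e$. Thus
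\[
(1-2\delta)\,w\cdot x\le(xp)(U)+2\gamma\sum_ey_e(w_e-P_e).
\]
These two bounds imply (P3), because $2\delta+2k\delta\le\eta/k$.
\end{proof}

\subsection{The finishing routine}

The next routine collects almost all of a given mass, together with a part of the amount by which weights exceed prices.

\begin{lem}\label{lem:finish}
Let $K$ be a loopless matroid on the ports of $E'\subseteq E$ that splits as a direct sum over $i$. Let $y'>0$ be a vector on $E'$, and put $a'=wy'$ and $A'=a'(E')$. Let $q$ be the levels of $a'$ in $K$, with $z=0$, and write
\[
Q_e=q(\hat e),\qquad \sigma^+=\sum_ey'_e(w_e-Q_e)^+,\qquad \sigma^-=\sum_ey'_e(Q_e-w_e)^+ .
\]
There is a policy of duration $T+1$, with rates at most $y'$, whose output $S'$ has $\hat S'$ independent in $K$ and
\[
\E\,w(S')\ge(1-2e^{-T})A'+\frac{\sigma^+}{2T}-T\sigma^- .
\]
\end{lem}
\begin{proof}
Call $e$ \emph{free} if none of its ports is spanned by $\hat S'$ in $K^*$. We accept only free elements. By Lemma~\ref{lem:levels}, the elements that are not free have total $a'$-mass at most $Q(S')$.

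Let $L_s=\{e:Q_e\le(1-s)w_e\}$. Choose $s\in[0,1]$ to maximize $h=s\,a'(L_s)/2$. Then
\[
\sigma^+=\int_0^1a'(L_\lambda)\,d\lambda\le e^{-T}A'+\int_{e^{-T}}^1\frac{2h}{\lambda}\,d\lambda=e^{-T}A'+2Th .
\]
Write $\phi(t)=\E\,w(S'_t)$. During $[0,1]$, accept each free $e\in L_s$ at rate $y'_e$. Then $\phi'\ge a'(L_s)-\E\,Q(S'_t)\ge a'(L_s)-\phi$. So $\phi(1)\ge a'(L_s)/2$, and hence $\E\,(w-Q)(S'_1)\ge h$.

During $[1,T+1]$, accept every free $e$ at rate $y'_e$. Throughout this period $\E\,(w-Q)(S'_t)\ge h-T\sigma^-$. Therefore $\phi'\ge A'-\E\,Q(S'_t)\ge\beta-\phi$, where $\beta=A'+h-T\sigma^-\le\frac32A'$. It follows that $\phi(T+1)\ge\beta-\frac32e^{-T}A'$. Substituting $h\ge(\sigma^+-e^{-T}A')/(2T)$ completes the proof.
\end{proof}

\section{The selection procedure}\label{sec:procedure}

\paragraph{Initialization}
Apply Lemma~\ref{lem:prices} and let $N=M^*$. Delete the elements with $y_e=0$, together with their ports, and restrict $N$ and $R$ accordingly. By (P3) we have $A>0$, so we may scale weights and prices to make $A=1$. From now on, flats and closures refer to $N$, which is loopless by (P2).

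Algorithm~\ref{alg:main} maintains the accepted set $S$, a flat $H\supseteq\hat S$, and a surviving fraction $v_u\in[0,1]$ for each port $u$. Outside $H$ we always have $v_u=1$. An element is \emph{available} if it has no port in $H$. At any time, the residual instance is given by
\[
y'_e=y_e\min_{u\in\hat e}v_u,\qquad a'=wy',\qquad A'=a'(E).
\]
An element is \emph{dead} if $y'_e=0$. Let $K$ be the restriction of $N/\hat S$ to the ports of the elements that are not dead.

\begin{algorithm}[ht]
\caption{Selection with switching time $t^*\in[0,T]$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $S\leftarrow\emptyset$, $H\leftarrow\emptyset$, $v\leftarrow\mathbf 1$
\STATE until time $t^*$, accept every available element $f$ at rate $y_f$; when $f$ is accepted:
\STATE \quad $S\leftarrow S+f$, \ $H^\circ\leftarrow\cl(H\cup\hat f)$, \ $v\leftarrow0$ on $H^\circ\setminus H$
\STATE \quad let $H'$ maximize $\mu(F)-\theta R(F)$ over all $F\supseteq H^\circ$
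\STATE \quad choose $v$ on $W=H'\setminus H^\circ$ to satisfy~\eqref{eq:reserve}
\STATE \quad $H\leftarrow H'$
\STATE run the routine of Lemma~\ref{lem:finish} on $K$ and $y'$, obtaining $S'$
\RETURN $S\cup S'$
\end{algorithmic}
\end{algorithm}

\paragraph{Blocking events}
A \emph{class} is a parallel class of $N/H$. For $u\notin H$, let $C(u)$ be the class of $u$. A class $C$ lies in one block, whose level we denote by $p_C$, and it contains at most one port of each element. Since the ports of $f$ lie in distinct summands, $H^\circ\setminus H$ is the disjoint union of the classes $C(u)$ for $u\in\hat f$, and $R(H^\circ)=R(H)+P_f$.

We call $W=H'\setminus H^\circ$ a \emph{reserve}. On it we choose $v\in[0,1]^W$ so that
\begin{equation}\label{eq:reserve}
(v\mu)(F)\le\theta R(F\mid H^\circ)\quad\text{for all }F\subseteq W,\text{ with equality for }F=W.
\end{equation}
Fact~\ref{fact:poly} allows this, because the choice of $H'$ gives $\theta R(F\mid H^\circ)+\mu(W\setminus F)\ge\theta R(W\mid H^\circ)$. The set $H'$ is a flat because $\mu>0$.

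\paragraph{Correctness}
The set $\hat S$ stays independent in $N$, so $R(\hat S)=P(S)$. Define
\[
\nu=R(H)-P(S),\qquad G=R(H)-\mu(H)+\eta^3\nu .
\]
Then $\nu$ is the sum of $R(W\mid H^\circ)$ over the steps so far, so it is nonnegative and nondecreasing. By (P2), $G\ge\eta^3\nu$.

\begin{lem}\label{lem:inv}
Up to time $t^*$ the following hold.
\begin{enumerate}
\item[(a)] $\mu(F)\le\theta R(F\mid H)$ for $F\subseteq U\setminus H$. In particular, $a(C)\le\theta p_C$ for every class $C$.
\item[(b)] The reserves created so far have total $\mu$-mass at most $2\theta\nu$.
\item[(c)] $((1-v)\mu)(U)=P(S)-G$.
\item[(d)] $(v\mu)(F)\le\theta R(F\mid\hat S)$ for every $F\subseteq U$.
\item[(e)] $(v\mu)(F)\le R(F\mid\hat S)+G$ for every $F\subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This holds initially by (P2), and after each step by the choice of $H'$.

(b) Split $N$ into summands by block and by the index $i$, and consider one step. Each summand contains at most one port of $f$. If $W$ meets a summand, its part there has some rank $n\ge1$ over the flat $H^\circ$. It then has rank at most $n+1\le2n$ over the old $H$. Thus (a) gives $\mu(W)\le\theta R(W\mid H)\le2\theta R(W\mid H^\circ)$. Now sum over the steps.

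(c) By~\eqref{eq:reserve} we have $(v\mu)(H)=\theta\nu$. So the left side is $\mu(H)-\theta\nu=P(S)-G$.

(d) The successive sets $H^\circ\setminus H$ and $W$, followed by the current $U\setminus H$, partition $U$. Build $F\cup\hat S$ by adding its pieces in this order, and use submodularity. A piece in $H^\circ\setminus H$ has $v=0$ and raises $R$ by at least $P_f$. Every other piece raises $R$ by at least $1/\theta$ times its $v\mu$-mass, by~\eqref{eq:reserve} or (a). Hence $R(F\cup\hat S)\ge P(S)+(v\mu)(F)/\theta$.

(e) Since $R(F\cap H\mid\hat S)\le\nu$, part (d) gives $(v\mu)(F\cap H)\le R(F\cap H\mid\hat S)+\eta^3\nu$. Applying (P2) to $F\cup H$ gives $\mu(F\setminus H)\le R(F\mid H)+R(H)-\mu(H)$. Add these two bounds, and note that $R(F\cap H\mid\hat S)+R(F\mid H)\le R(F\mid\hat S)$ by submodularity.
\end{proof}

By (d), the matroid $K$ is loopless, so Lemma~\ref{lem:finish} applies. The ports of $S\cup S'$ are independent in $N$, and hence in $M$. So the output is feasible.

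\paragraph{The new prices}
Let $q$ be the levels of $a'$ in $K$, and let $Y_\lambda$ be the set of ports of $K$ with $q_u\ge\lambda p_u$. The matroid $K$ splits over the blocks $B$ of $N$, and so does the maximization~\eqref{eq:level}. Inside $B$, take $\tau=\lambda p_B$ and compare the maximizer $Y_\lambda\cap B$ with the empty set. Summing over blocks gives
\begin{equation}\label{eq:Y}
a'(Y_\lambda)\ge\lambda R(Y_\lambda\mid\hat S)\qquad\text{for all }\lambda>0 .
\end{equation}

\begin{lem}\label{lem:rise}
Summing over the ports of $K$, we have $\sum_uy'_u(q_u-p_u)^+\le\eta G$.
\end{lem}
\begin{proof}
Note that $a'+\eta^2y'p\le v\mu$. By~\eqref{eq:Y} and Lemma~\ref{lem:inv}(d), the set $Y_\lambda$ is empty for $\lambda>\theta$. Thus $q-p\le\eta^3p$. By~\eqref{eq:Y} and Lemma~\ref{lem:inv}(e), we have $\eta^2(y'p)(Y_1)\le(v\mu)(Y_1)-a'(Y_1)\le G$. So the sum is at most $\eta^3(y'p)(Y_1)\le\eta G$.
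\end{proof}

\paragraph{Approximation guarantee}
For a class $C$, let $C^+$ be the set of its ports that belong to available elements. Let $C^-$ be the set of its ports that belong to dead elements. For available $e$ and $f$, let $m(e,f)$ be the number of classes that contain a port of each. In particular, $m(e,e)=k$.

We introduce two counters $X$ and $J$, which start at zero. When $f$ is accepted, they increase by
\[
\sum_{e\text{ available}}a_e\,(m(e,f)-1)^+\qquad\text{and}\qquad\sum_{u\in\hat f}p_u\,y(C(u)^+),
\]
respectively, both evaluated just before the step. We also define
\[
\Lambda=\sum_ey'_e(w_e-P_e)+\sum_uy'_u(p_u-q_u)^+ .
\]
Both sums in $\Lambda$ are nonnegative. A subscript $t$ refers to the state at time $t$ of a run that has not switched earlier.

\begin{lem}\label{lem:master}
The expected weight $V_t$ of the output of Algorithm~\ref{alg:main} with $t^*=t$ satisfies
\[
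V_t\ge1-2k^{-2}+\E\Big[\frac{G_t}2+X_t+\eta^2J_t+\frac{\Lambda_t}{2T}\Big].
\]
\end{lem}
\begin{proof}
For every $e$ we have $1-\min_{u\in\hat e}v_u\le\sum_{u\in\hat e}(1-v_u)$. An element $e$ contributes to $X$ in at most one step. In that step $m(e,f)$ of its ports receive $v=0$, so this inequality has slack at least $m(e,f)-1$. Therefore $1-A'\le((1-v)a)(U)-X$.

Every port counted in $J$ is counted once and has $v=0$. Hence $J\le((1-v)yp)(U)$. Lemma~\ref{lem:inv}(c) and (P1) now give
\[
w(S)+A'\ge1+G+X+\eta^2J .
\]
By Lemma~\ref{lem:rise} and (P1), the finishing routine has $\sigma^-\le\eta G$ and $\sigma^+\ge\sum_ey'_e(w_e-Q_e)\ge\Lambda-\eta G$. Since $A'\le1$ and $T\eta\le1/4$, it collects at least $A'-2k^{-2}+\Lambda/(2T)-G/2$ in expectation. Add $w(S)$ and take expectations.
\end{proof}

\section{The conflict graph}\label{sec:conflict}

Two available elements \emph{conflict}, written $e\sim f$, if $m(e,f)\ge1$. Let $\Gamma(e)=\{f:f\sim e\}$, which contains $e$, and let $d_e=y(\Gamma(e))$. In this section, sums over elements range over the available ones. Define
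\begin{gather*}
\alpha=\sum_ea_e,\qquad D=\sum_ea_ed_e,\qquad \kappa=\sum_Cp_C\,y(C^+)^2,\\
\Pi=\sum_{\substack{f\sim e\sim g\\ f\not\sim g}}a_ey_fy_g,\qquad
\Omega=\sum_{e,f}a_ey_f\,m(e,f)\big(m(e,f)-1\big).
\end{gather*}
All tuples are ordered. Weight is collected at rate $\alpha$, conflicts remove available mass at rate $D$, and $J$ grows at rate $\kappa$. Since $m\le k$, the counter $X$ grows at rate at least $\Omega/k$. The quantity $\Pi$ measures how far the conflict relation is from being transitive.

\subsection{Counting triangles}

\begin{lem}\label{lem:triangle}
In every state, $\theta\Omega\ge4D-(2+\theta^2)\alpha-2\Pi-2\theta\kappa$.
\end{lem}
\begin{proof}
In this proof, identify each class $C$ with the set of available elements that have a port in it. Discard the empty classes, and keep distinct classes distinct even if they give the same set. By Lemma~\ref{lem:inv}(a) and (P1),
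\begin{equation}\label{eq:load}
a(\Gamma(e))\le\sum_{C\ni e}a(C)\le\theta w_e .
\end{equation}

For a vector $b$, let $Z_b$ be the symmetric matrix indexed by classes, with zero diagonal and $Z_b(C,C')=b(C\cap C')$ for $C\ne C'$. By~\eqref{eq:load},
\[
\sum_{C'}Z_y(C,C')\,a(C')\le\sum_{e\in C}y_e\sum_{C'\ni e}a(C')\le\theta a(C).
\]
The matrix $Z_y$ is nonnegative and the numbers $a(C)$ are positive. So the spectral radius of $Z_y$ is at most $\theta$. Put $h=y\sqrt w$. By the Cauchy--Schwarz inequality,
\[
\theta\Omega=\theta\sum_{C\ne C'}a(C\cap C')\,y(C\cap C')\ge\theta\tr(Z_h^2)\ge\tr(Z_hZ_yZ_h).
\]

Call $(e,f,g)$ a \emph{proper triangle} if these elements conflict pairwise but no class contains all three. Write $\sum^\triangle$ for a sum over proper triangles. In a proper triangle, any classes $C_1\ni e,f$, \ $C_2\ni e,g$ and $C_3\ni g,f$ are pairwise distinct. Expanding the trace therefore gives
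\begin{equation}\label{eq:trace}
\theta\Omega\ge\sum\nolimits^\triangle y_ey_fy_g\sqrt{w_ew_f}.
\end{equation}

For positive $w_1,w_2,w_3$ we have
\begin{equation}\label{eq:schur}
\sum_{\rm cyc}\sqrt{w_1w_2}\ \ge\ 2\sum_{\rm cyc}w_1-\sum_{\rm cyc}\frac{w_1w_2}{w_3}.
\end{equation}
To see this, put $s_3=(w_1w_2/w_3)^{1/4}$, and define $s_1,s_2$ cyclically. Then~\eqref{eq:schur} reads $\sum s_i^4+s_1s_2s_3\sum s_i\ge2\sum_{i<j}s_i^2s_j^2$. Schur's inequality $\sum_{\rm cyc}s_1^2(s_1-s_2)(s_1-s_3)\ge0$ says that the left side is at least $\sum_{i<j}s_is_j(s_i^2+s_j^2)$, which is at least the right side.

The set of proper triangles is invariant under permutations. So~\eqref{eq:trace} and~\eqref{eq:schur} give
\[
\theta\Omega\ge2\sum\nolimits^\triangle a_ey_fy_g-\sum\nolimits^\triangle a_ea_f\frac{y_g}{w_g}.
\]
By~\eqref{eq:load}, the last sum is at most $\sum_g(y_g/w_g)\,a(\Gamma(g))^2\le\theta^2\alpha$. For the first sum, consider all triples with $f,g\in\Gamma(e)$. Their total weight is $\sum_ea_ed_e^2\ge2D-\alpha$. Those with $f\not\sim g$ have weight $\Pi$. Those contained in one class have weight at most $\sum_Ca(C)y(C)^2\le\theta\kappa$. All the others are proper triangles. So the first sum is at least $2D-\alpha-\Pi-\theta\kappa$, and the lemma follows.
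\end{proof}

\subsection{Conflicts are almost transitive}

We use three versions of Algorithm~\ref{alg:main}: with $t^*=0$, with $t^*=T$, and with $t^*$ uniform in $[0,T]$. Let $V$ be the largest of their expected weights, and put $\Delta=V-1+2k^{-2}$. For a quantity $F$ that depends on the state, write $\av F=\int_0^T\E F_t\,dt$. Lemma~\ref{lem:master} gives $\Delta\ge0$ and
\begin{equation}\label{eq:budget}
\Lambda_0\le2T\Delta,\quad \E\nu_T\le2\eta^{-3}\Delta,\quad
\av\Omega\le k\Delta,\quad \av\kappa\le\eta^{-2}\Delta,\quad \av\Lambda\le2T^2\Delta .
\end{equation}
We want to show that $\Delta$ is at least about $1/k$. So for the next three lemmas \emph{we assume that $\Delta\le1/k$}. In particular, $\Delta\le\eta^{14}$ and $\E\nu_T\le2\eta^{11}$.

\begin{lem}\label{lem:flux}
We have $\av\alpha\le1+\Delta$, \ $\E\alpha_T=O(\eta^{11})$ and $\av D\ge1-O(\eta^{11})$.
\end{lem}
\begin{proof}
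Let $\phi(t)=\E\,w(S_t)$, so that $\phi'(t)=\E\alpha_t$. Then $\av\alpha=\phi(T)\le V\le1+\Delta$.

Next, $\alpha\ge1-\mu(H)\ge1-R(H)\ge1-w(S)-\nu$. Hence $\phi'\ge1-2\eta^{11}-\phi$, and so $\phi(t)\ge(1-2\eta^{11})(1-e^{-t})$. Since $\alpha$ is nonincreasing, $\E\alpha_T\le\phi(T)-\phi(T-1)=O(\eta^{11})$.

Finally, an element becomes unavailable only if it conflicts with the accepted element or has a port in the new reserve. Lemma~\ref{lem:inv}(b) thus gives $1-\E\alpha_T\le\av D+2\theta\,\E\nu_T$.
\end{proof}

We now measure how much dead mass shares a class with available elements. For an available $g$, put
\[
\Psi^g=y_g\sum_{u\in\hat g}a(C(u)^-),\qquad\text{and let}\qquad\Psi=\sum_g\Psi^g .
\]
By Lemma~\ref{lem:inv}(a) and (P1),
\begin{equation}\label{eq:psi}
\Psi^g\le y_g\sum_{u\in\hat g}a(C(u))\le\theta a_g .
\end{equation}

\begin{lem}\label{lem:psi}
$\av\Psi=O(T^2\eta^4)$.
\end{lem}
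\begin{proof}
Fix a state, and let $\zeta=\eta^{10}$ and $Y=Y_{1-\zeta}$. The quantity $\Psi$ is the sum of $y_u\,a(C(u)^-)$ over the ports $u$ of available elements. For these ports $y'_u=y_u$.

If $u\notin Y$, then $p_u-q_u>\zeta p_u$. Its term is then at most $\theta y_up_u\le(\theta/\zeta)\,y'_u(p_u-q_u)$. These terms sum to at most $\theta\Lambda/\zeta$.

The other terms sum to at most $\sum_{C\in\mathcal C}y(C^+)\,a(C^-)$, where $\mathcal C$ is the family of classes that meet $Y$. These classes lie in $\cl(Y\cup H)$, and the ports of dead elements are not in $Y$. By (P2), submodularity and~\eqref{eq:Y},
\[
\sum_{C\in\mathcal C}a(C^-)+a'(Y)\le R(Y\cup H)\le R(H)+R(Y\mid\hat S)\le R(H)+\frac{a'(Y)}{1-\zeta}.
\]
Since $a'(Y)\le a(U)=k$, we get $\sum_{C\in\mathcal C}a(C^-)\le R(H)+2\zeta k$. Using the Cauchy--Schwarz inequality and $a(C^-)\le\theta p_C$, we obtain
\[
\sum_{C\in\mathcal C}y(C^+)\,a(C^-)\le\kappa^{1/2}\Big(\sum_{C\in\mathcal C}\frac{a(C^-)^2}{p_C}\Big)^{1/2}\le\big(\theta\kappa\,(R(H)+2\zeta k)\big)^{1/2}.
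\]
We also have $\E R(H_t)\le\E\,w(S_T)+\E\nu_T\le2$. Integrate, apply Cauchy--Schwarz once more, and use~\eqref{eq:budget}:
\[
\av\Psi\le\frac{2\theta T^2\Delta}{\zeta}+\Big(\frac{\theta}{\eta^2k}\cdot T(2+2\zeta k)\Big)^{1/2}=O(T^2\eta^4).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:paths}
$\av\Pi=O(T\eta)$.
\end{lem}
\begin{proof}
Suppose that $f$ is accepted. Consider an element $g$ that was available before the step. There are three cases.

If $g\sim f$, then the term $\Psi^g$ disappears from $\Psi$.

Suppose that $g\not\sim f$ and $g$ stays available. Each old class of $g$ is contained in a new class of $g$, since $H'$ is a flat that contains $H$ and avoids $\hat g$. Dead elements stay dead, and every element of $\Gamma(g)\cap\Gamma(f)$ dies in this step. So $\Psi^g$ increases by at least $y_g\,a(\Gamma(g)\cap\Gamma(f))$.

In the remaining case, $g\not\sim f$ and $g$ has a port in the new reserve $W$. Compared with the previous case we lose $\Psi^g+y_g\,a(\Gamma(g)\cap\Gamma(f))$. This is at most $y_g\sum_{u\in\hat g}a(C(u))\le\theta a_g$, by~\eqref{eq:psi}. These losses sum to at most $\theta\mu(W)$.

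Altogether, $\Psi$ changes by at least
\[
\sum_{g\not\sim f}y_g\,a(\Gamma(g)\cap\Gamma(f))-\sum_{g\sim f}\Psi^g-\theta\mu(W).
\]
Multiply by the rate $y_f$, sum over $f$, and integrate in expectation. Since $\Psi_0=0$, Lemma~\ref{lem:inv}(b) gives
\[
\av\Pi\le\E\Psi_T+2\theta^2\,\E\nu_T+\Big\langle\sum_g\Psi^gd_g\Big\rangle .
\]
By~\eqref{eq:psi} we have $\Psi_T\le\theta\alpha_T$, so the first two terms are $O(\eta^{11})$. For the third, $d_g\le\sum_{u\in\hat g}y(C(u)^+)$ implies
\[
\sum_g\Psi^gd_g^2\le\theta k\sum_ga_g\sum_{u\in\hat g}y(C(u)^+)^2\le\theta^2k\kappa .
\]
By Cauchy--Schwarz, the third term is therefore at most $(\av\Psi\cdot\theta^2k\av\kappa)^{1/2}$. Lemma~\ref{lem:psi} and~\eqref{eq:budget} bound this by $O(T\eta)$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $\Delta\le1/k$, then~\eqref{eq:budget} and Lemmas~\ref{lem:triangle},~\ref{lem:flux} and~\ref{lem:paths} give
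\[
\theta k\Delta\ge\theta\av\Omega\ge4\av D-(2+\theta^2)\av\alpha-2\av\Pi-2\theta\av\kappa\ge1-O(T\eta).
\]
So $\Delta\ge(1-O(T\eta))/k$ in all cases. By~\eqref{eq:budget} we have $\sum_ey_e(w_e-P_e)\le\Lambda_0\le2T\Delta$. Hence (P3) gives $(1-2\eta/k)\,w\cdot x\le k(1+4T\eta\Delta)$, where $w\cdot x$ still includes the deleted elements. Therefore
\[
\frac V{w\cdot x}\ge\frac{1-2\eta/k}{k}\cdot\frac{1+\Delta-2k^{-2}}{1+4T\eta\Delta}.
\]
The right side increases with $\Delta$, because $4T\eta\le1$. Substituting the lower bound on $\Delta$ yields
\[
\frac V{w\cdot x}\ge\frac1k\Big(1+\frac{1-O(T\eta)}k\Big)\ge\frac1{k-1+O(T\eta)}.
\]

We choose among the three versions by simulation. The expected weight of each is the mean of $\int\sum_e\rho_ew_e\,dt$, which lies in $[0,2T+1]$ since $A=1$. So $O(T^2k^4)$ simulated runs let us choose with expected loss $O(k^{-2})$, which the error term absorbs.

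The chosen policy lasts at most $2T+1$ and has rates at most $y\le x/\gamma$. Compressing time to $[0,1]$ gives rates at most $(2T+1)x/\gamma\le x/8$. There are at most $|E|$ acceptances, and every step takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the fraction guaranteed by Theorem~\ref{thm:weighted}. We run $n=1+\lceil k^6\ln|E|\rceil$ rounds of multiplicative weights as preprocessing, starting from the uniform distribution $\lambda^1$ on $E$.

In round $j$, take the policy for the weights $w_e=\lambda^j_e/x_e$ and simulate it once. For each $e$, toss a coin $\ell^j_e\in\{0,1\}$ with bias $x_e^{-1}\int_0^1\rho_e\le1/8$. Let $\lambda^{j+1}_e$ be proportional to $\lambda^j_e(1-k^{-3}\ell^j_e)$. The regret bound~\cite[Theorem 2.1]{AHK} says that, for every $e$ and every outcome,
\[
\frac1n\sum_j\ell^j_e\ \ge\ \frac1n\sum_j\lambda^j\cdot\ell^j-k^{-3}-\frac{k^3\ln|E|}{n}.
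\]
Given the earlier rounds, $x_e\,\E\ell^j_e$ is the probability that policy $j$ accepts $e$. Since $w\cdot x=1$, we have $\E[\lambda^j\cdot\ell^j]\ge c$. Now choose $j$ uniformly and run policy $j$ afresh. This accepts each $e$ with probability at least $(c-2k^{-3})x_e$, which has the claimed form.

It remains to run this policy in the random-order model. Draw $|E|$ independent uniform times and assign them, in increasing order, to the arriving elements. If $e$ arrives at time $t$ and is active, accept it with probability $x_e^{-1}\rho_e(t)\exp(-\int_0^t\rho_e)\le1$. Lemma~\ref{lem:simulate}, with singleton groups, completes the proof.
\end{proof}

\section{Multi-parameter mechanism design}\label{sec:bmumd}

\subsection{The benchmark}

An \emph{offer} $e$ consists of an item and a positive price $w_e$ from the support of its value. Let $\beta_e>0$ be the probability that the value of the item is at least $w_e$. The relaxation used in~\cite{AW}, after a change of variables, maximizes $w\cdot x$ over $x\ge0$ subject to three conditions:
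\begin{enumerate}
\item the vector of the sums of $x_e$ over the offers of each item lies in all $k$ matroid polytopes;
\item $\sum_ex_e\le1$ over the offers of each client;
\item $\sum_ex_e/\beta_e\le1$ over the offers of each item.
\end{enumerate}
Its optimum is at least the expected revenue of every deterministic, truthful and individually rational mechanism (\cite{CHMS,GN}; see~\cite[Lemma 5.1]{AW}). Fix an optimal $x$ and delete the offers with $x_e=0$. We assume that a client buys an item of largest nonnegative utility and breaks ties in a fixed known order.

\subsection{Single client routine}

We use independently sampled menus, as in~\cite{AW}. A fixed point lets us prescribe the purchase probabilities exactly.

\begin{lem}\label{lem:menu}
Let $I$ be the set of offers of one client, and let $0\le s_e\le x_e/8$ for $e\in I$. There is a random menu from which the client buys each $e$ with probability exactly $s_e$.
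\end{lem}
\begin{proof}
Let $\pi$ lie in the box $0\le\pi_e\le x_e/(2\beta_e)$. Independently for each item, list at most one of its offers, choosing $e$ with probability $\pi_e$. Condition 3 makes this possible. Let $h_e(\pi)$ be the probability that $e$ is bought if it is listed. By condition 2, with probability at least $1/2$ no other item is listed at a price that the client accepts. Hence $h_e(\pi)\ge\beta_e/2$.

Put $\|\pi\|=\sum_e\beta_e|\pi_e|$. Fix a value, at least $w_e$, for the item of $e$. The probability that $e$ then wins is a product over the other items. Each factor has the form $1-\sum_f\pi_f\beta'_f$, where $f$ ranges over the offers of that item and $\beta'_f\le\beta_f$ is the probability that $f$ beats $e$. It follows that $|h_e(\pi)-h_e(\pi')|\le\beta_e\|\pi-\pi'\|$.

The map $\pi\mapsto(s_e/h_e(\pi))_{e\in I}$ therefore sends the box into itself. Its Lipschitz constant in this norm is at most $4\sum_es_e\le1/2$. Its fixed point satisfies $\pi_eh_e(\pi)=s_e$, as required.
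\end{proof}

The product formula lets us evaluate $h_e$. So iterating the map finds the menu, up to exponentially small error, in polynomial time. No iterate lists an offer with $s_e=0$, so this error does not affect feasibility.

\subsection{The mechanism}

\begin{proof}[Proof of Theorem~\ref{thm:bmumd}]
Take the offers as elements. In each of the $k$ matroids, replace every item by its offers, made parallel to each other. Add the partition matroid that allows one offer per client. By conditions 1 and 2, the vector $x$ lies in the polytopes of these $k+1$ matroids. Theorem~\ref{thm:weighted}, applied with $k+1$ in place of $k$, gives a policy with rates at most $x/8$ and expected weight at least $w\cdot x/(k+O(k^{-1/14}\log k))$.

Visit the clients at independent uniform times. When the client with offer set $I$ is visited at time $t$, show the menu of Lemma~\ref{lem:menu} for $s_e=\rho_e(t)\exp(-\int_0^t\rho_I)$. By Lemma~\ref{lem:simulate}, the set of sales is distributed as the output of the policy. It is therefore feasible, and its expected revenue is the expected weight of the policy. Each client chooses freely from a menu that does not depend on their own values, so the mechanism is truthful.
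\end{proof}

\end{document}
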